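\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\vr}[2]{\mathcal{VR}(#1;#2)}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{rmk}{Remark}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\begin{document}

\title{A short proof of Shukla's theorem on Vietoris--Rips complexes of hypercube graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\vr{\I_n}{r}$ be the Vietoris--Rips complex, at scale $r$, of the $n$-dimensional hypercube graph. Shukla proved that for $n\geq 5$ the reduced integral homology of $\vr{\I_n}{3}$ is nonzero exactly in dimensions $4$ and $7$. We give a short proof, which needs no classification of maximal simplices, no induction on $n$ and no computer calculation. One explicit pairing of simplices collapses the complex onto the union of the complexes of the $4$-dimensional subcubes, and the nerve theorem finishes the argument. Feng's description of the homotopy type is obtained at the same time.

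By a separate argument, we show that the collapsibility number of $\vr{\I_n}{r}$ is $2^r$ whenever $n>r\geq 1$. Shukla proved this for $r\in\{2,3\}$ and conjectured it in general.
\end{abstract}

\maketitle

\section{Introduction}

The Vietoris--Rips complex $\vr{X}{r}$ of a metric space $X$ at scale $r$ has as its simplices the finite subsets of $X$ in which any two points are at distance at most $r$. Adamaszek and Adams \cite{AA} considered the case where $X$ is the hypercube graph $\I_n$ with its path metric. They determined the homotopy type at scale $2$. At scale $3$ they found the homology by computer for small $n$, and asked in which dimensions it is nonzero in general. Shukla \cite[Theorem A]{Shukla} showed that the answer is $4$ and $7$ for every $n\geq 5$. Feng \cite{Feng} then showed that the complex is homotopy equivalent to a wedge of spheres of these two dimensions.

Our main purpose is to give a simple proof of these results, in the following form. Let $Q_n^{(4)}$ denote the union of the $4$-dimensional faces of the solid cube $Q_n=[0,1]^n$.

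\begin{thm}\label{thm:main}
Let $n\geq 5$. Then
\[
\vr{\I_n}{3}\ \simeq\ Q_n^{(4)}\vee\bigvee_{2^{n-4}\binom n4}S^7 .
\]
In particular, the group $\tilde H_i(\vr{\I_n}{3};\Z)$ is nonzero for $i=4$ and $i=7$, and is zero for every other $i$.
\end{thm}

We know of three earlier approaches. Shukla describes the maximal simplices by a long case analysis and uses collapsibility to handle dimensions above $7$. He then runs nested Mayer--Vietoris inductions, which start from the computer calculations of \cite{AA} for $n=5,6,7$. Feng takes Shukla's description of the maximal simplices as input and adds the vertices one at a time, finding the homotopy type of each link by further inductions with star clusters. Galetto, Monta\~no and Wellner \cite{GMW} determine the homology in characteristic zero, together with the action of the symmetry group of the cube. They use a spectral sequence and computer calculations in cubes of dimension up to $7$.

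The proof given here rests on one observation. If a simplex lies in no $4$-dimensional subcube, then it lies in a ball of radius $2$, and the centres of all such balls are within distance $2$ of each other. Adding or deleting a suitable centre therefore leaves the set of centres unchanged, and this pairs off all such simplices at once. What remains is one $7$-sphere for each $4$-face of the cube, and these spheres meet in the same pattern as the faces.

Some of the ingredients have precedents. Shukla \cite{Shukla} already moves cycles of dimension at most $n-2$ into proper subcubes by coning. The existence of a centre (Lemma \ref{lem:exists}) can also be read off from his description of the maximal simplices; we prove it directly. The $7$-spheres of the subcubes are used in \cite{Shukla} and by Adams and Virk \cite{AV}, and their union is a term of the filtration used in \cite{GMW}. Centres of small enclosing balls serve as cone points in Zaremsky's work on $\Z^n$ \cite{Zaremsky}. Our pairing is a discrete Morse matching in the sense of Forman \cite{Forman}, although we use none of that theory.

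The other two theorems of \cite{Shukla} concern a notion of Wegner \cite{Wegner}. An \emph{elementary $k$-collapse} takes a simplex with at most $k$ vertices that lies in only one maximal simplex, and deletes all simplices containing it. A complex is \emph{$k$-collapsible} if such steps can delete all its simplices, and the least such $k$ is its \emph{collapsibility number}. Shukla proved the following statement for $r\in\{2,3\}$ and conjectured it for all $r$.

\begin{thm}\label{thm:coll}
If $n>r\geq1$, then $\vr{\I_n}{r}$ has collapsibility number $2^r$.
\end{thm}

Selvaraja \cite{Selvaraja} recently proved the case $n=r+2$. By combining a criterion of Lew \cite{Lew} with a set-pair inequality of Gao and Zhao, Selvaraja also obtained the upper bound $2^{r+1}-4$ for $r\geq 2$. We follow the same route. The new step is to use every pair twice, once in each order, which gives the exact value. The proofs of Theorems \ref{thm:main} and \ref{thm:coll} are independent of each other.

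\medskip
\noindent{\bf Flow of the paper:} Section \ref{sec:prelim} sets up notation and recalls the topological facts that we use. Section \ref{sec:three} contains the whole proof of Theorem \ref{thm:main}. Theorem \ref{thm:coll} is proved in Section \ref{sec:r}, and Section \ref{sec:future} raises a question about larger scales.

\section{Preliminaries and Notations}\label{sec:prelim}

We regard the vertices of $\I_n$ as the subsets of $[n]=\{1,\dots,n\}$, so that $d(x,y)=|x\triangle y|$. We also identify them, through their indicator vectors, with the corners of $Q_n$. The word \emph{face} always refers to a face of $Q_n$. The elements of $[n]$ are called \emph{places}. We write $v^i=v\triangle\{i\}$ and $v^{i,j}=v\triangle\{i,j\}$. The \emph{neighbours} of $v$ are $v^1,\dots,v^n$, and $N[v]=\{v,v^1,\dots,v^n\}$.

As in \cite{Shukla}, a set of vertices \emph{covers} the place $i$ if two of its members differ at $i$. For $k\leq n$, a set covers at most $k$ places exactly when it lies in a $k$-face. Counting place by place, we have for all vertices $x,u,v$
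\begin{equation}\label{eq:dist}
d(x,u)+d(x,v)=d(u,v)+2e,
\end{equation}
where $e$ is the number of places at which $x$ differs from both $u$ and $v$.

Suppose that a nonempty simplex $\tau$ of a complex is properly contained in exactly one simplex $\rho$. Deleting $\tau$ and $\rho$ is called a \emph{collapse}, and it preserves the homotopy type. We also recall that attaching an $m$-cell to a connected CW complex $X$ along a null-homotopic map gives a space homotopy equivalent to $X\vee S^m$ \cite[Proposition 0.18]{Hatcher}.

The \emph{nerve} of a finite family of sets is the complex formed by the subfamilies that have a common point.

\begin{proposition}[Nerve theorem {\cite[Theorem 10.6]{Bjorner}}]\label{prop:nerve}
If a finite simplicial complex is covered by a family of subcomplexes, and every nonempty intersection of one or more of them is contractible, then the complex is homotopy equivalent to the nerve of the family.
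\end{proposition}

\section{The complex $\vr{\I_n}{3}$}\label{sec:three}

In this section $n\geq5$ and $\Delta_n=\vr{\I_n}{3}$.

\subsection{Centres}

\begin{defn}
A simplex $\sigma\in\Delta_n$ is \emph{wide} if it covers at least five places. A \emph{centre} of $\sigma$ is a vertex $v$ of $\I_n$, not necessarily in $\sigma$, such that $d(v,x)\leq2$ for all $x\in\sigma$. The set of centres of $\sigma$ is denoted by $Z(\sigma)$.
\end{defn}

\begin{lemma}\label{lem:exists}
Every wide simplex $\sigma$ has a centre.
\end{lemma}

\begin{proof}
If $\sigma$ has diameter at most $2$, then any of its members is a centre. Otherwise, by the symmetry of the cube, we may assume that $\emptyset$ and $T=\{1,2,3\}$ are members of $\sigma$. By \eqref{eq:dist}, every $x\in\sigma$ satisfies $3+2|x\setminus T|\leq 6$, and so has at most one element outside $T$. Write $x'=x\cap T$. Since $\sigma$ is wide, it has members $x=x'\cup\{i\}$ and $y=y'\cup\{j\}$ with distinct $i,j\notin T$. We claim that $x'$ or $y'$ is a centre.

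Suppose not, and choose $z,w\in\sigma$ with $d(z,x')\geq3$ and $d(w,y')\geq3$. Then $i\in z$, since otherwise $d(z,x)=d(z,x')+1\geq4$. Hence $z=z'\cup\{i\}$ and $d(z',x')\geq2$. In the same way, $w=w'\cup\{j\}$ and $d(w',y')\geq2$.

Each of $x,z$ differs from each of $y,w$ at both $i$ and $j$. So each of $x',z'$ is within distance $1$ of each of $y',w'$, and by the triangle inequality these four distances equal $1$. Thus $x',y',z',w'$ is a $4$-cycle in the $3$-cube of subsets of $T$, that is, one of its six squares. Every such square contains one of the opposite corners $\emptyset$ and $T$. Hence $u'\in\{\emptyset,T\}$ for some $u\in\{x,y,z,w\}$. But then $u$ is at distance $4$ from $T\setminus u'\in\sigma$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:close}
Any two centres of a wide simplex $\sigma$ are at distance at most $2$. Consequently, for every $v\in Z(\sigma)$, the set $\sigma\cup\{v\}$ is a wide simplex with the same centres as $\sigma$.
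\end{lemma}

\begin{proof}
Suppose that $u,v\in Z(\sigma)$ and $d(u,v)\geq3$. For each $x\in\sigma$ the left side of \eqref{eq:dist} is at most $4$, so $d(u,v)\leq4$ and $e=0$. Hence $\sigma$ covers only places at which $u$ and $v$ differ, and there are at most four of these, a contradiction. The second statement follows from the first and the definition of a centre.
\end{proof}

\subsection{Collapsing the wide simplices}

For every nonempty set $Z$ of vertices of $\I_n$, fix a member $c(Z)\in Z$ that has the largest number of neighbours in $Z$.

\begin{lemma}\label{lem:pair}
Let $\sigma$ be a wide simplex and let $c=c(Z(\sigma))$. Then $\sigma\setminus\{c\}$ and $\sigma\cup\{c\}$ are wide simplices with the same centres as $\sigma$.
\end{lemma}

\begin{proof}
The vertex $c$ is a centre of $\tau=\sigma\setminus\{c\}$, and $\sigma$ is either $\tau$ or $\tau\cup\{c\}$. By Lemma \ref{lem:close}, it is therefore enough to show that $\tau$ is wide.

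If it is not, then some place $i$ is covered by $\sigma$ but not by $\tau$. All members of $\tau$ then differ from $c$ at $i$. They are within distance $2$ of $c$, and hence within distance $1$ of $c^i$. So $\sigma\subseteq N[c^i]$, which gives $N[c^i]\subseteq Z(\sigma)$. By the choice of $c$, we also have $N[c]\subseteq Z(\sigma)$. For distinct $j,k\neq i$, the centres $c^j$ and $c^{i,k}$ are at distance $3$, contrary to Lemma \ref{lem:close}.
\end{proof}

Let $\Gamma_n$ be the subcomplex of $\Delta_n$ formed by the simplices that are not wide.

\begin{lemma}\label{lem:collapse}
A sequence of collapses takes $\Delta_n$ to $\Gamma_n$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:exists} and \ref{lem:pair}, the wide simplices are partitioned into pairs $(\tau,\tau\cup\{c\})$, where $c=c(Z(\tau))\notin\tau$, and the two members of a pair have the same centres. Delete the pairs in order of increasing $|Z(\tau)|$ and, for equal values of $|Z(\tau)|$, in order of decreasing $|\tau|$. Break the remaining ties arbitrarily.

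When $(\tau,\tau\cup\{c\})$ is about to be deleted, let $\rho\supseteq\tau$ be a simplex that is still present. It is wide and $Z(\rho)\subseteq Z(\tau)$, so the order forces $Z(\rho)=Z(\tau)$. The smaller member of its pair is thus $\rho\setminus\{c\}\supseteq\tau$, and the order forces $\rho\setminus\{c\}=\tau$. Hence $\tau\cup\{c\}$ is the only remaining simplex that properly contains $\tau$, and the deletion is a collapse.
\end{proof}

\subsection{Homology}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a $4$-face $F$, let $\Delta_F$ be the subcomplex of $\Delta_n$ induced on the $16$ corners of $F$. There are $2^{n-4}\binom n4$ such faces, and Lemma \ref{lem:collapse} gives $\Delta_n\simeq\Gamma_n=\bigcup_F\Delta_F$.

A set of corners of $F$ is a simplex exactly when it contains none of the eight antipodal pairs. So $\Delta_F$ is the join of eight copies of $S^0$. It is a $7$-sphere with $2^8$ maximal simplices, each having eight vertices. Only eight of these lie in a proper face of $F$, namely the corner sets of the $3$-faces. Choose any other maximal simplex $\sigma_F$, and put
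\[
D_F=\Delta_F\setminus\{\sigma_F\},\qquad D=\bigcup_F D_F .
\]
Each $D_F$ is a sphere with one open top-dimensional simplex removed, and so is contractible.

Let $F_1,\dots,F_k$ be distinct $4$-faces, where $k\geq2$. If $G=F_1\cap\dots\cap F_k$ is empty, then so is $D_{F_1}\cap\dots\cap D_{F_k}$. Otherwise $G$ is a face of dimension at most $3$, and $D_{F_1}\cap\dots\cap D_{F_k}$ is the full simplex on the corners of $G$. Thus the cover of $D$ by the $D_F$ and the cover of $Q_n^{(4)}$ by the faces $F$ have the same nerve, and in both covers all nonempty intersections are contractible. Applying Proposition \ref{prop:nerve} to $D$ and to the barycentric subdivision of $Q_n^{(4)}$, we get $D\simeq Q_n^{(4)}$.

The simplex $\sigma_F$ lies in no $4$-face other than $F$. So $\Gamma_n$ is obtained from the connected complex $D$ by attaching one $7$-cell $\sigma_F$ for each $F$. The attaching map has its image in the contractible complex $D_F$, and is therefore null-homotopic. Hence
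\[
\Delta_n\simeq\Gamma_n\simeq Q_n^{(4)}\vee\bigvee_F S^7 .
\]

Finally, $Q_n^{(4)}$ is the $4$-skeleton of the contractible cell complex $Q_n$, so its reduced integral homology vanishes outside dimension $4$. Since $n\geq5$, there is a $5$-face. Its boundary is a nonzero cellular $4$-cycle of $Q_n^{(4)}$, which has no $5$-cells, so $\tilde H_4(Q_n^{(4)};\Z)\neq0$. Therefore $\tilde H_i(\Delta_n;\Z)\neq0$ exactly when $i\in\{4,7\}$.
\end{proof}

\begin{rmk}
Being $4$-dimensional and $3$-connected, $Q_n^{(4)}$ is homotopy equivalent to a wedge of $4$-spheres, say $b_n$ of them. The number $f_k(n)=2^{n-k}\binom nk$ of $k$-faces satisfies $f_k(n+1)=2f_k(n)+f_{k-1}(n)$, so the Euler characteristic gives $b_{n+1}=b_n+f_4(n)$. As $b_4=0$, we get $b_n=\sum_{i=4}^{n-1}2^{i-4}\binom i4$. This is the number found by Feng \cite{Feng}.
\end{rmk}

\section{The complex $\vr{\I_n}{r}$}\label{sec:r}

We turn to Theorem \ref{thm:coll}, for which we need two general facts about a finite simplicial complex $X$.

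\begin{proposition}[\cite{Wegner}]\label{prop:wegner}
If $X$ is $k$-collapsible, then $\tilde H_i(Y;\mathbb{Q})=0$ for every induced subcomplex $Y$ of $X$ and every $i\geq k$.
\end{proposition}

\begin{proposition}[{\cite[Theorem 4]{Lew}}]\label{prop:lew}
Let $k$ be the largest integer for which $X$ has vertices $v_1,\dots,v_k$ and maximal simplices $\sigma_1,\dots,\sigma_{k+1}$ with $v_i\notin\sigma_i$ for $1\leq i\leq k$ and $v_i\in\sigma_j$ for $1\leq i<j\leq k+1$. Then $X$ is $k$-collapsible.
\end{proposition}

The next inequality is due to Gao and Zhao, and answers a question of Alon, Jin and Sudakov \cite{AJS}. We know their preprint only through the statement quoted in \cite{Selvaraja}. We therefore include a proof, for which no novelty is claimed.

\begin{lemma}[Gao and Zhao]\label{lem:skew}
Let $(a_1,b_1),\dots,(a_m,b_m)$ be pairs of vertices of $\I_n$ such that $d(a_i,b_i)>r$ for all $i$, and $d(a_i,b_j)\leq r$ whenever $i<j$. Then $m\leq2^{r+1}$.
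\end{lemma}

\begin{proof}
Let $P$ be an $(r+1)\times n$ matrix of independent indeterminates, and work in the field that they generate over $\mathbb F_2$. For $a\subseteq[n]$, let $P_a$ be the submatrix formed by the columns $p_i$ with $i\in a$, and put $M(a)=P_aP_a^{\mathsf T}=\sum_{i\in a}p_ip_i^{\mathsf T}$. In characteristic $2$ we have $M(a)+M(b)=M(a\triangle b)$, so the Cauchy--Binet formula gives
\[
g(a,b):=\det\bigl(M(a)+M(b)\bigr)=\sum_{S\subseteq a\triangle b,\ |S|=r+1}(\det P_S)^2 .
\]
The summands are nonzero polynomials, no two of which share a monomial. Hence $g(a,b)\neq0$ exactly when $d(a,b)>r$. The $m\times m$ matrix $(g(a_i,b_j))$ is therefore triangular with nonzero diagonal entries, and has rank $m$.

For any $(r+1)\times(r+1)$ matrices $A$ and $B$ in characteristic $2$, Laplace expansion gives
\[
\det(A+B)=\sum_{I,J\subseteq[r+1],\ |I|=|J|}\det A_{I,J}\,\det B_{I^c,J^c},
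\]
where $A_{I,J}$ is the submatrix with rows $I$ and columns $J$. If $A$ and $B$ are symmetric, the terms $(I,J)$ and $(J,I)$ cancel for $I\neq J$. So $g(a,b)=\sum_{I\subseteq[r+1]}\det M(a)_{I,I}\,\det M(b)_{I^c,I^c}$. This writes $(g(a_i,b_j))$ as a sum of $2^{r+1}$ matrices of rank at most one, and so $m\leq2^{r+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coll}]
The subcomplex of $\vr{\I_n}{r}$ induced on the corners of an $(r+1)$-face is the join of $2^r$ copies of $S^0$, which is a sphere of dimension $2^r-1$. By Proposition \ref{prop:wegner}, the collapsibility number is at least $2^r$.

For the upper bound, take $v_1,\dots,v_k$ and $\sigma_1,\dots,\sigma_{k+1}$ as in Proposition \ref{prop:lew}. Since $\sigma_i$ is maximal and $v_i\notin\sigma_i$, there is $w_i\in\sigma_i$ with $d(v_i,w_i)>r$. For $i<j\leq k$ we have $d(v_i,w_j)\leq r$, because both vertices lie in $\sigma_j$. For all $i,j$ we have $d(v_i,v_j)\leq r$, because both lie in $\sigma_{k+1}$. Now consider the $2k$ pairs
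\[
(v_1,w_1),\ \dots,\ (v_k,w_k),\ (w_k,v_k),\ \dots,\ (w_1,v_1).
\]
The first entry of a pair and the second entry of a later pair are either two of the $v$'s, or are $v_i$ and $w_j$, in some order, with $i<j$. So Lemma \ref{lem:skew} applies and gives $2k\leq2^{r+1}$. By Proposition \ref{prop:lew}, the complex is $2^r$-collapsible.
\end{proof}

\section{Future Directions}\label{sec:future}

The homology of $\vr{\I_n}{r}$ is not known in general for $r\geq4$. It need not be concentrated in dimensions $r+1$ and $2^r-1$: a computation reported in \cite{BFW} shows that $\vr{\I_6}{4}$ has nonzero reduced homology with $\Z/2$ coefficients in dimensions $7$ and $15$. One may still hope for an analogue of Lemma \ref{lem:collapse} with larger subcubes.

\begin{question}
Given $r\geq4$, is there an integer $m(r)$ such that, for every $n$, the complex $\vr{\I_n}{r}$ collapses onto the subcomplex of simplices that cover at most $m(r)$ places?
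\end{question}

\begin{thebibliography}{99}

\bibitem{AA} M.~Adamaszek and H.~Adams. On Vietoris--Rips complexes of hypercube graphs. \emph{J. Appl. Comput. Topol.}, 6:177--192, 2022.

\bibitem{AV} H.~Adams and \v{Z}.~Virk. Lower bounds on the homology of Vietoris--Rips complexes of hypercube graphs. arXiv:2309.06222, 2023.

\bibitem{AJS} N.~Alon, Z.~Jin and B.~Sudakov. The Helly number of Hamming balls and related problems. arXiv preprint, 2024.

\bibitem{Bjorner} A.~Bj\"orner. Topological methods. In \emph{Handbook of Combinatorics}, pages 1819--1872. Elsevier, 1995.

\bibitem{BFW} J.~Briggs, Z.~Feng and C.~Wells. Facets in the Vietoris--Rips complexes of hypercubes. arXiv:2408.01288, 2024.

\bibitem{Feng} Z.~Feng. Homotopy types of Vietoris--Rips complexes of hypercube graphs. arXiv:2305.07084, 2023.

\bibitem{Forman} R.~Forman. Morse theory for cell complexes. \emph{Adv. Math.}, 134:90--145, 1998.

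\bibitem{GMW} F.~Galetto, J.~Monta\~no and Z.~Wellner. Homology of Vietoris--Rips complexes of hypercube graphs via group actions. arXiv:2606.20784, 2026.

\bibitem{Hatcher} A.~Hatcher. \emph{Algebraic Topology}. Cambridge University Press, 2002.

\bibitem{Lew} A.~Lew. Collapsibility of simplicial complexes of hypergraphs. \emph{Electron. J. Combin.}, 26(4), 2019.

\bibitem{Selvaraja} S.~Selvaraja. Collapsibility of Vietoris--Rips complexes of hypercube graphs in codimension two. arXiv:2611.20820, 2026.

\bibitem{Shukla} S.~Shukla. On Vietoris--Rips complexes (with scale 3) of hypercube graphs. \emph{SIAM J. Discrete Math.}, 37(3):1472--1495, 2023. arXiv:2202.02756.

\bibitem{Wegner} G.~Wegner. $d$-collapsing and nerves of families of convex sets. \emph{Arch. Math. (Basel)}, 26:317--321, 1975.

\bibitem{Zaremsky} M.~C.~B.~Zaremsky. Contractible Vietoris--Rips complexes of $\Z^n$. arXiv:2410.11993, 2024.

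\end{thebibliography}

\end{document}
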